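\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Sd}{\mathcal S'}
\newcommand{\Db}{\mathcal Db}
\newcommand{\Thom}{\mathcal Thom}
\newcommand{\DR}{D\!R^t}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title{\textbf{A real-variable proof of the preconstructibility of tempered solutions of holonomic $\D$-modules}}
\author{Claude}
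\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of G.~Morando's theorem that the tempered De Rham complex of a holonomic $\D$-module on a complex manifold is $\R$-preconstructible. It does not use the Kedlaya--Mochizuki theorem, asymptotic expansions, or the case of curves. They are replaced by a statement in real variables, which we prove: piecewise, up to a moderate factor and a constant factor, the fundamental matrix of a flat subanalytic connection is the exponential of a real diagonal subanalytic matrix.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 MSC.} Primary 32C38; Secondary 32B20, 34E10.}
\footnotetext{\textit{Keywords and phrases:} holonomic $\D$-modules, tempered distributions, subanalytic functions, flat connections.}}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

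A regular holonomic $\D$-module is determined by its complex of holomorphic solutions (\cite{Ka84}). An irregular one is not, because that complex forgets how fast the solutions grow. M.~Kashiwara and P.~Schapira introduced tempered holomorphic functions on the subanalytic site (\cite{KS01}), which retain this information, and conjectured that the tempered solutions of a holonomic module are $\R$-constructible (\cite{KS03}).

G.~Morando settled the case of curves in \cite{Mo07}. In \cite{Mo10} he proved \emph{$\R$-preconstructibility} in every dimension: if $\M$ is holonomic and $G$ is $\R$-constructible with compact support, then $\mathrm{RHom}(G,\DR_X\M)$ has finite dimensional cohomology. He later proved the full conjecture (\cite{Mo13}), and A.~D'Agnolo and M.~Kashiwara proved the constructibility of the enhanced De Rham complex (\cite{DK}, see also \cite{KS16}). In dimension greater than one, all the proofs known to us rest on the resolution of turning points by K.~Kedlaya and T.~Mochizuki (\cite{Ke,Moc}), followed by the asymptotic theory of H.~Majima and C.~Sabbah (\cite{Ma,Sa00}). So do the related results of \cite{Sa26}.

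Here we prove the theorem of \cite{Mo10}, in its full generality, without these theories and without the Hukuhara--Turrittin theorem. Finiteness can be checked by induction on the dimension of the support of $G$. We may therefore cut along arbitrary real subanalytic sets, which is far more freedom than complex blow-ups allow. We show that, after such cutting, a fundamental matrix of a flat connection has the form
\[
 Y=Q\,\diag(e^{\varphi_1},\dots,e^{\varphi_r})\,C ,
\]
where $Q^{\pm1}$ have moderate growth, the $\varphi_i$ are real and subanalytic, and $C$ is constant (Theorem \ref{thm:growth}). The proof treats one variable at a time. Along a segment, finitely many steps of Hensel's lemma and one contraction argument suffice. The remaining variables are handled by comparing the two ends of the segment. What we quote is general: subanalytic geometry, basic properties of holonomic modules, and two formulas of Kashiwara and Schapira in which holonomicity plays no role. The stronger statements of \cite{Mo13,DK} are not considered here.

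Section \ref{sec:review} lists the quoted results. Section \ref{sec:growth} proves the factorization of $Y$ and makes no use of sheaves. Section \ref{sec:main} deduces preconstructibility, first for subanalytic connections and then in general.

Several ingredients are borrowed. Lemma \ref{lem:primitive} is the integration procedure of Lion and Rolin (\cite{LR98}). Lemma \ref{lem:factor} is a truncated form of the classical Hensel lemma for differential operators (\cite{Ro}; for splittings over valued differential fields see also \cite{ADH}). Lemma \ref{lem:levinson} is Levinson's argument (\cite{Le}) with a weight. Working at one valuation and concluding by compactness is also Kedlaya's strategy. The interpolation between the ends of a segment is a matrix version of the convexity of apartments in a building, which is applied to WKB problems in \cite{KNPS}. Finally, treating rank one by pull-back from a curve is an idea of \cite{Mo10}, and real analytic parametrizations are used to reduce to distributions in \cite{Ka84,Mo13}. We have not found in the literature a direct proof of Theorem \ref{thm:growth}.

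\section{Notations and review}\label{sec:review}

\subsection{Subanalytic functions}

A subset of $\R^d$ is called \emph{definable} if it is subanalytic in $\PP^1(\R)^d$. A map is definable if its graph is; it need not be continuous. Definability is preserved by first order constructions, in particular by differentiation. We write the points of $\R^d$ as $(x,t)\in\R^{d-1}\times\R$. An \emph{open band} is a set
\[
 \{(x,t);\ x\in B,\ a(x)<t<b(x)\},
\]
where $B$ is open and definable, and $a<b$ are definable and analytic, or infinite. We use the following standard facts (see \cite{DM}).

\begin{enumerate}
\item[(S1)] Given finitely many definable sets and functions, there is a finite partition of $\R^d$ into cells, compatible with the sets, on which the functions are analytic. Each cell is definably and analytically diffeomorphic to some $\R^e$, and the cells of dimension $d$ are open bands.
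\item[(S2)] A continuous definable function on an open set $V$ is bounded by a power of $2+|y|+\mathrm{dist}(y,\R^d\setminus V)^{-1}$, $y\in V$.
\item[(S3)] As $\tau\to+\infty$, a definable function of $\tau$ is eventually zero or asymptotic to some $c\tau^q$, $c\ne0$. A real definable function which is unbounded above tends to $+\infty$ along some definable curve.
\end{enumerate}

\begin{thm}[Preparation; \cite{LR97}, see {\cite[Theorem 2.4]{CM}}]\label{thm:prep}
Let $f$ be a real definable function. Up to a set of dimension $<d$, its domain in $\R^d$ is a finite union of open bands on each of which
\[
 f=a(x)\,s^{q}\,U(\eta),\qquad s=|t-\theta(x)|>0,\qquad
 \eta=\big(a_1(x)s^{q_1},\dots,a_m(x)s^{q_m}\big).
\]
Here $a,\theta,a_k$ are definable and analytic, the exponents are rational, $\eta$ is bounded, and $U$ is analytic near the closure of the image of $\eta$.
\end{thm}

\begin{thm}[Uniformization; {\cite[Theorem 0.1]{BM}}]\label{thm:unif}
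A compact subanalytic set of dimension $d$ is the image of a compact real analytic manifold of dimension $d$ under a real analytic map.
\end{thm}

For $\R$-constructible sheaves and subanalytic triangulations we refer to \cite[Chapter VIII]{KS90}.

\subsection{Tempered De Rham complexes}

We call a complex of vector spaces \emph{finite} if all its cohomology spaces are finite dimensional. If two terms of a distinguished triangle are finite, so is the third.

For $V\subset\R^d$ open and definable, let $\Sd(V)$ be the space of restrictions to $V$ of Schwartz's tempered distributions. By (S2), Taylor's formula and the Hahn--Banach theorem (compare \cite[Lemma 3.3]{Ka84}), a distribution $u$ on $V$ lies in $\Sd(V)$ if and only if
\[
 |\langle u,\chi\rangle|\le\sum_{|\nu|\le k}\sup_V\,m\,|\partial^\nu\chi|\qquad(\chi\in C_c^\infty(V))
\]
for some $k$ and some continuous definable $m$. Hence $\Sd(V)$ is invariant under definable analytic diffeomorphisms. It is also stable under multiplication by a smooth function whose derivatives of each order $\ge0$ are bounded by continuous definable functions.

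Let $A$ be an $r\times r$ matrix of definable analytic complex $1$-forms on $V$ with $dA=A\wedge A$. We call $d-A$ a \emph{subanalytic connection} and set
\[
 C(V,A):=\big(\Sd(V)^r\otimes\textstyle\bigwedge^\bullet(\R^d)^*,\ d-A\wedge\big).
\]

Now let $X$ be a complex manifold. Following \cite{KS01}, denote by $\varrho:X\to X_{sa}$ the morphism to the subanalytic site and by $\Omega^t_X$ the complex of tempered holomorphic forms of top degree. Let $D^b_h(\D_X)$ be the bounded derived category of $\D_X$-modules with holonomic cohomology. For $\M\in D^b_h(\D_X)$ and $G\in D^b_{\R-c}(\C_X)$ with compact support, set
\[
 \DR_X\M:=\Omega_X^t\overset{L}{\otimes}_{\varrho_!\D_X}\varrho_!\M,
 \qquad T_X(G,\M):=\mathrm{RHom}(G,\DR_X\M).
\]

\begin{df}
The complex $\DR_X\M$ is \emph{$\R$-preconstructible} if $T_X(G,\M)$ is finite for every such $G$.
\end{df}

In terms of Kashiwara's functor $\Thom$ one has, by \cite[Proposition 7.3.2]{KS01},
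\[
 T_X(G,\M)\simeq R\Gamma\big(X;\Thom(G,\Omega_X)\overset{L}{\otimes}_{\D_X}\M\big).
\]

\begin{thm}[{\cite[Theorem 7.4.1]{KS01}, \cite[Theorem 5.10]{KS96}}]\label{thm:KS}
\leavevmode
\begin{enumerate}
\item[(i)] For a holomorphic map $f:X'\to X$ and $\M\in D^b(\D_X)$, with inverse image $\mathrm Df^{-1}\M$,
\[
 \DR_{X'}(\mathrm Df^{-1}\M)[\dim X']\simeq f^!\DR_X\M[\dim X].
\]
\item[(ii)] Let $i:N\to X$ be the embedding of a real analytic manifold in a complexification, and $\Db_N^\vee$ the sheaf of distribution densities. For $G\in D^b_{\R-c}(\C_N)$ there is an isomorphism in $D^b(\D_X^{op})$
\[
 \Thom(i_*G,\Omega_X)[\dim X]\simeq i_*\Thom(G,\Db^\vee_N).
\]
\end{enumerate}
\end{thm}

Shifts do not affect finiteness, and we omit them from now on. Inverse images preserve holonomicity (\cite{Ka78}). By (i) and adjunction, for $G$ with compact support in $X'$,
\begin{equation}\label{eq:pull}
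 T_{X'}(G,\mathrm Df^{-1}\M)\simeq T_X(Rf_!G,\M).
\end{equation}

We use (ii) in the following situation. The manifold $X$ is open in $\PP^1(\C)^d$, and $V\subset\R^d$ is open, definable and relatively compact in $X$. The hypersurface $Z\subset X$ misses $V$ and contains the points of $X$ at infinity. Finally, $\M$ is a holonomic module whose localization $\M[*Z]$ is $\OO_X[*Z]^r$ with a connection $d-A$. Then $\Thom(\C_V,\Db)$ is a soft sheaf of $\OO_X[*Z]$-modules with global sections $\Sd(V)$. So $\M$ may be replaced by $\M[*Z]$, and the Spencer resolution gives
\begin{equation}\label{eq:real}
 T_X(\C_V,\M)\simeq C(V,A).
\end{equation}

Recall that, locally, every holonomic module $\M$ has a localization $\M[*Z]$ which is free of finite rank over $\OO_X[*Z]$. Indeed, choose a good filtration $F$ and a holomorphic function $u\not\equiv0$ vanishing on the singular locus. The symbols $u\xi_j$ act nilpotently on $\mathrm{gr}^F\M$, so $\M[1/u]=(F_k\M)[1/u]$ for large $k$. The coherent $\OO_X$-module $F_k\M$ becomes free after inverting one more function.

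\section{Growth of flat sections}\label{sec:growth}

In this section we factor the fundamental matrix of a subanalytic connection. Subsection \ref{sub:germs} states the result and localizes it. Subsections \ref{sub:diag} and \ref{sub:one} treat the last variable, and Subsection \ref{sub:several} contains the induction on the dimension.

\subsection{The statement and its localization}\label{sub:germs}

A function or a matrix is \emph{moderate} on a definable set if its norm is bounded there by a definable function. For invertible matrices we write $Y_1\sim Y_2$ if $Y_1Y_2^{-1}$ and its inverse are moderate. This equivalence relation is preserved by multiplication on the right. For real functions we write $u\approx v$ if $e^{|u-v|}$ is moderate.

\begin{thm}\label{thm:growth}
Let $W\subset\R^d$ be open and definable, and let $Y:W\to\GL_r(\C)$ be an analytic map such that $dY\,Y^{-1}$ is definable. Then $W$ is a finite union of definable sets on each of which
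\begin{equation}\label{eq:growth}
 YC\sim e^{\Phi}
\end{equation}
for some $C\in\GL_r(\C)$ and some real, diagonal, definable matrix $\Phi$.
\end{thm}

Let $p$ be an ultrafilter in the Boolean algebra of definable subsets of $\R^d$. We say that a property holds \emph{near $p$} if it holds on some member of $p$. It suffices to prove \eqref{eq:growth} near every $p$ with $W\in p$. Indeed, if finitely many sets satisfying \eqref{eq:growth} never cover $W$, then the complements in $W$ of all these sets belong to one ultrafilter.

We call $p$ \emph{generic} if all its members have dimension $d$. Until the end of Subsection \ref{sub:one} we fix a generic $p$, with $d\ge1$. By (S1), each member of $p$ contains an open band belonging to $p$. The projections of the members form a generic ultrafilter on $\R^{d-1}$. To \emph{shrink} the base of a band means to replace it by a smaller member of that ultrafilter.

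Let $K$ be the ring of germs near $p$ of complex definable functions. It is a field, algebraically closed because roots can be chosen definably, and it carries the derivation $f'=\partial f/\partial t$. Its real elements are totally ordered, so the bounded germs form a valuation ring $\oo$. Each bounded germ has a limit in $\C$ along $p$, and the maximal ideal $\mm$ consists of the germs with limit $0$. A germ with $f'=0$ depends only on $x$; we call it a \emph{germ in $x$}. We need two consequences of Theorem \ref{thm:prep}.

\begin{lem}\label{lem:band}
Let $d\ge2$. After a definable analytic change of coordinates near $p$, every member of $p$ contains a member of the form
\[
 \{(x,t);\ x\in B,\ a(x)\le t\le b(x)\},
\]
with $B$ open and $a<b$ finite, definable and analytic.
\end{lem}

\begin{proof}
We first show, by induction on $d\ge0$, that there is a germ $h\ge2$ such that every germ is bounded by a power of $h$. For $d=0$ take $h=2$. Let $h_0$ have this property for the germs in $x$. By Theorem \ref{thm:prep}, it is enough to bound $|t-\theta|^{\pm1}$ for all real germs $\theta$ in $x$. If the powers of $h_0$ fail to do so, then some $s_0=|t-\theta_0|$ is larger than all positive germs in $x$, or smaller than all of them. Each $|t-\theta|$ is then within a factor $2$ of $\max(s_0,|\theta-\theta_0|)$, and $h=h_0+s_0+s_0^{-1}$ works.

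The germ $h$ is not constant, since $t$ or $(t-\lim_pt)^{-1}$ is unbounded. After permuting the coordinates, $h'$ vanishes nowhere on an open band in $p$, and there $(x,t)\mapsto(h,x)$ is a diffeomorphism onto an open set. In the new coordinates every germ is bounded by a power of $x_1$. Thus, near $p$ and for $m$ large, $|t|\le x_1^m$, and a strict inequality $t>a(x)$ or $t<b(x)$ improves to $t\ge a(x)+x_1^{-m}$ or $t\le b(x)-x_1^{-m}$.
\end{proof}

\begin{lem}\label{lem:primitive}
Every real $f\in K$ equals $(F+c\log|t-\theta|)'$ for some real $F\in K$ and real germs $c,\theta$ in $x$.
\end{lem}

\begin{proof}
Write $f=as^{q-1}U(\eta)$ as in Theorem \ref{thm:prep}. Let $y^0=\lim_p\eta$ and $\Theta=q+\sum q_ky_k\partial_{y_k}$. For $U_1$ analytic near $y^0$, the germ $U_1(\eta)$ is definable and
\[
 \partial_s\big(s^qU_1(\eta)\big)=s^{q-1}(\Theta U_1)(\eta),\qquad \partial_s=\pm\partial_t .
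\]
So it suffices to write $U=\Theta U_1+U_0$ near $y^0$ with $\Theta U_0=0$, and to take $F=\pm as^qU_1(\eta)$ and $c=\pm as^qU_0(\eta)$.

If the vector field $\sum q_ky_k\partial_{y_k}$ does not vanish at $y^0$, solve $\Theta U_1=U$ along its integral curves. Otherwise the monomials in $y-y^0$ are eigenvectors of $\Theta$, with eigenvalues in a discrete subgroup of $\mathbb Q$. Let $U_0$ be the part of the Taylor series of $U$ with eigenvalue $0$, and obtain $U_1$ by dividing the other terms by their eigenvalues.
\end{proof}

\subsection{Approximate diagonalization}\label{sub:diag}

The errors which we can afford are the elements of
\[
 \LL:=\{f\in K;\ |f|\le h'/h\text{ for some germ }h>0\}.
\]
Taking products and powers of the germs $h$, we see that $\LL$ is an $\oo$-module. It contains $u'/u$ for real $u\ne0$ (take $h=|u|^{\pm1}$). In particular $\LL\neq0$. Separating real and imaginary parts, we get $f'\in\LL f$ for all $f\in K$. Hence $f^{(j)}\in\LL^jf$, where $\LL^j$ is the $\oo$-module spanned by the products of $j$ elements of $\LL$.

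\begin{prop}\label{prop:diag}
For every $r\times r$ matrix $A$ over $K$ there is $g\in\GL_r(K)$ such that the off-diagonal entries of $(g'+gA)g^{-1}$ lie in $\LL$.
\end{prop}

We first factor scalar operators approximately, in the ring $K[\partial]$ where $\partial c=c\partial+c'$. Given $\lambda\in K^n$, set $D_i=\partial-\lambda_i$. A \emph{word} $w$ is a sequence, possibly empty, of distinct elements of $\{1,\dots,n\}$. We denote by $|w|$ its length and by $D_w$ the corresponding product of the $D_i$. Set
\[
 \EE_\lambda:=\sum_{|w|<n}\LL^{\,n-|w|}D_w .
\]
Since $D_ic=cD_i+c'$, we have for $c\in K$
\begin{equation}\label{eq:move}
 D_w\,c\in\sum_{v\text{ subword of }w}\LL^{\,|w|-|v|}\,c\,D_v .
\end{equation}

For $\kappa\in K\setminus\LL$ set $\RR_n(\kappa)=\sum_{j=0}^n\oo\,\kappa^{n-j}\partial^j$ and $\fa=\kappa^{-1}\LL$. Since $\kappa\notin\LL$, we have $\fa\subset\mm$. Let $P_1\cdot P_2$ denote the \emph{commutative} product of two operators, viewed as polynomials in $\partial$ with coefficients on the left. Leibniz's rule gives
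\begin{equation}\label{eq:leibniz}
 P_1P_2-P_1\cdot P_2\in\fa^{i+j+1}\RR_{m+n}(\kappa)
 \quad\text{for }P_1\in\fa^i\RR_m(\kappa),\ P_2\in\fa^j\RR_n(\kappa).
\end{equation}
In particular $\RR_m(\kappa)\RR_n(\kappa)\subset\RR_{m+n}(\kappa)$.

\begin{lem}\label{lem:factor}
Let $P\in K[\partial]$ be monic of order $n\ge1$. There is $\lambda\in K^n$ such that $P\in D_1\cdots D_n+\EE_\lambda$. If $P\in\RR_n(\kappa_0)$ with $\kappa_0\notin\LL$, the $\lambda_i$ can be taken in $\kappa_0\oo$.
\end{lem}

\begin{proof}
We use induction on $n$. Write $P=\partial^n+a_1\partial^{n-1}+\dots+a_n$. The automorphism $\partial\mapsto\partial-a_1/n$ preserves $\RR_n(\kappa_0)$ when $a_1\in\kappa_0\oo$, so it reduces both assertions to the case $a_1=0$. Let $\kappa$ be a root of largest modulus of $P$, viewed as a commutative polynomial. Then $a_j\in\kappa^j\oo$. If $\kappa\in\LL$, as happens for $n=1$, take $\lambda=0$.

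Suppose that $\kappa\notin\LL$, and write $\RR_n$ for $\RR_n(\kappa)$. As $P\in\RR_n(\kappa_0)$ implies $\kappa\in\kappa_0\oo$, it suffices to find the $\lambda_i$ in $\kappa\oo$. The roots of $P$ divided by $\kappa$ lie in $\oo$, they have sum $0$, and one of them is $1$. Their limits are therefore not all equal. Grouping the roots accordingly, we get $P=P_1\cdot P_2$, where $P_i\in\RR_{n_i}$ is monic of order $n_i<n$ and the polynomials $\kappa^{-n_i}P_i(\kappa\xi)\in\oo[\xi]$ are coprime modulo $\mm$. Their resultant is a unit of $\oo$.

The error $E=P-P_1P_2$ has order $<n$, and lies in $\fa\RR_n$ by \eqref{eq:leibniz}. Suppose that it lies in $\fa^k\RR_n$, $k\ge1$. Since the resultant is a unit,
\[
 E=E_1\cdot P_2+P_1\cdot E_2\quad\text{with }E_i\in\fa^k\RR_{n_i}\text{ of order }<n_i .
\]
Replace $P_i$ by $P_i+E_i$. The resultant remains a unit, and by \eqref{eq:leibniz} the new error lies in $\fa^{k+1}\RR_n$. We stop when $E\in\fa^n\RR_n$.

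Apply the inductive hypothesis to $P_1$ and $P_2$, and concatenate the two lists to obtain $\lambda\in(\kappa\oo)^n$. By \eqref{eq:move}, $P_1P_2\in D_1\cdots D_n+\EE_\lambda$. The operators $\kappa^{n-j}D_1\cdots D_j$, $0\le j\le n$, form a triangular $\oo$-basis of $\RR_n$. Since $\fa^n\kappa^{n-j}=\fa^j\LL^{n-j}\subset\LL^{n-j}$, it follows that $E\in\EE_\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
Let $\partial$ act on row vectors $u\in K^r$ by $\partial u=u'+uA$. Each $u$ is killed by some monic operator $P$ of order $n\ge1$. Choose $\lambda$ as in Lemma \ref{lem:factor}. We have
\[
 D_iD_j-D_jD_i=(\lambda_i-\lambda_j)'\in\LL\,(\lambda_i-\lambda_j)=\LL\,(D_j-D_i).
\]
Together with \eqref{eq:move}, this shows that all the $D_w$ with $|w|=n$ are congruent modulo $\EE_\lambda$. Hence $D_wu\in\EE_\lambda u$ for these words. Finitely many elements of $\LL$ occur in these relations. If $\ell\in\LL\setminus\{0\}$ bounds all of them in modulus, then
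\[
 \ell^{-n}D_wu\in\Gamma_u:=\sum_{|v|<n}\oo\,\ell^{-|v|}D_vu\qquad(|w|=n).
\]
For a generator $z=\ell^{-|v|}D_vu$ of $\Gamma_u$, choose an index $i$ not occurring in $v$. Then
\[
 (\partial-\lambda_i)z=\ell\,\big(\ell^{-|v|-1}D_iD_vu\big)-|v|\,\frac{\ell'}{\ell}\,z\in\LL\,\Gamma_u .
\]

Let $\Gamma$ be the sum of the $\Gamma_u$ as $u$ runs over a basis of $K^r$. It is generated over $\oo$ by finitely many vectors $z$, each satisfying $\partial z\in Kz+\LL\Gamma$. A minimal generating subset is linearly independent over $K$: dividing a relation by its largest coefficient would make one generator redundant. This subset is thus a basis of $K^r$, and we take its elements as the rows of $g$.
\end{proof}

\subsection{The case of one variable with parameters}\label{sub:one}

\begin{prop}\label{prop:fibre}
Let $Y$ be as in Theorem \ref{thm:growth}, with $W\in p$. On some open band in $p$,
\[
 Y(x,t)\sim e^{\Psi(x,t)}H(x),\qquad \Psi=\diag(\psi_1,\dots,\psi_r).
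\]
Here $H$ is invertible, not necessarily definable, $\psi_j=F_j+c_j\log|t-\theta_j|$ is as in Lemma \ref{lem:primitive}, and each $\psi_i-\psi_j$ is monotone in $t$.
\end{prop}

The analytic part of the proof is the following lemma. We give $\C^r$ the maximum norm and set $k=2r+1$.

\begin{lem}\label{lem:levinson}
Let $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$, $R$ and $\ell$ be continuous on an open interval $I\ni t_0$, with $\|R\|\le\ell$. Assume that each $\operatorname{Re}(\lambda_j-\lambda_i)$ is identically $0$, or is $\ge2k\ell$ on $I$, or is $\le-2k\ell$ on $I$. Set $\omega(t)=\exp|\int_{t_0}^t\ell|$. Then $z'=(\Lambda+R)z$ has a fundamental matrix $Q\exp\int_{t_0}^t\Lambda$ with
\[
 |Q_{ji}|\le2\omega^k,\qquad|\det Q|\ge(2\omega)^{-r}.
\]
\end{lem}

\begin{proof}
Fix $i$. In the three cases of the statement, let $t_j$ be respectively $t_0$, $\sup I$ and $\inf I$. On the Banach space of continuous $w:I\to\C^r$ with $\|w\|=\sup|w|\omega^{-k}<\infty$, define
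\[
 (Jw)_j(t)=\int_{t_j}^t\exp\Big(\int_s^t(\lambda_j-\lambda_i)\Big)\,(Rw)_j(s)\,ds .
\]
In the first case the integrand is bounded by $\|w\|\,\ell(s)\,\omega(s)^k$. In the other two it is bounded by $\|w\|\,\omega(t)^k\ell(s)\exp(-k|\int_s^t\ell|)$, because $\omega(s)\le\omega(t)\exp|\int_s^t\ell|$. Integration gives $\|J\|\le1/k$.

So $w=e_i+Jw$ has a solution, and $\|w-e_i\|\le1/(2r)$. It satisfies $w'=(\Lambda-\lambda_i+R)w$, and we take it as the $i$-th column of $Q$. Then $\|Q(t_0)-1\|\le1/2$, whence $|\det Q(t_0)|\ge2^{-r}$. We conclude by Liouville's formula $(\det Q)'=\operatorname{tr}R\,\det Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
Proposition \ref{prop:diag}, applied to $Y'Y^{-1}$, gives $(gY)'=(\Lambda+R)gY$, with $\Lambda=\diag(\lambda_j)$ and the entries of $R$ in $\LL$. Moving elements of $\LL$ from $\Lambda$ to $R$, we arrange that each $\operatorname{Re}(\lambda_j-\lambda_i)$ is zero or lies outside $\LL$. Choose a germ $h>0$ with $\|R\|\le\ell:=h'/h$. A real germ outside $\LL$ exceeds $2k\ell$ in modulus. Hence the hypotheses of Lemma \ref{lem:levinson} hold on all the fibres of some open band in $p$. By Lemma \ref{lem:primitive} we may also assume that $\operatorname{Re}\lambda_j=\psi_j'$ on this band, with $\psi_j$ of the stated form. The differences $\psi_i-\psi_j$ are then monotone in $t$.

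Choose a point $t_0(x)$ in each fibre, definably. Then $\omega$ is the larger of $h(x,t)/h(x,t_0(x))$ and its inverse, so it is definable, and $Q^{\pm1}$ are moderate. So are $g^{\pm1}$ and the unitary matrix $\exp(\sqrt{-1}\int_{t_0}^t\operatorname{Im}\Lambda)$. On each fibre, $gY$ and $Q\exp\int_{t_0}^t\Lambda$ differ by a constant right factor, and the result follows.
\end{proof}

\subsection{The case of several variables}\label{sub:several}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We use induction on $d$, the case $d=0$ being trivial. Let $p$ be an ultrafilter containing $W$. If $p$ is not generic, it contains a cell of dimension $e<d$ inside $W$, and we apply the inductive hypothesis to the pull-back of $Y$ to $\R^e$. So let $p$ be generic. If $d=1$, then $H$ and the $c_j$ in Proposition \ref{prop:fibre} are constant, and $YH^{-1}\sim\diag(e^{F_j})$.

Let $d\ge2$. By Lemma \ref{lem:band} and Proposition \ref{prop:fibre}, we may assume that $Y\sim e^\Psi H$ on a member
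\[
 S=\{(x,t);\ x\in B,\ a(x)\le t\le b(x)\}\subset W
\]
of $p$. A superscript $a$ or $b$ will denote restriction to $t=a(x)$ or $t=b(x)$. After changing $H$ and the $F_j$ we have $\Psi^a=0$ and $\psi_j=F_j+c_j\log s_j$, where $s_j=|t-\theta_j|/|a-\theta_j|$ is positive and monotone in $t$.

\smallskip\noindent
\emph{Step 1: one basis for both ends.}
Apply the inductive hypothesis to $Y^a$ and $Y^b$. After shrinking $B$,
\[
 Y^aC_1\sim e^{\alpha},\qquad Y^bC_2\sim e^\beta ,
\]
with $C_1,C_2$ constant and $\alpha=\diag(\alpha_i)$, $\beta=\diag(\beta_i)$ real and definable. Shrinking again and permuting columns, we may assume that $\alpha_1\le\dots\le\alpha_r$ and $\beta_1\le\dots\le\beta_r$. If $U$ is constant, invertible and upper triangular, then $e^\alpha U^{\pm1}e^{-\alpha}$ is bounded, so $e^\alpha U\sim e^\alpha$. The same holds for $\beta$. The Bruhat decomposition of $C_1^{-1}C_2$ provides two such matrices $U_1,U_2$ and a permutation matrix $\Pi$ with $C_1U_1\Pi=C_2U_2=:C$. Replacing $Y,H$ by $YC,HC$ and permuting the $\alpha_i$, we obtain
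\begin{equation}\label{eq:ends}
 H\sim e^\alpha,\qquad e^{\Psi^b}H\sim e^\beta .
\end{equation}

\smallskip\noindent
\emph{Step 2: the same basis works between the ends.}
For each $x$, choose a permutation $\sigma=\sigma_x$ maximizing $\prod_i|H_{\sigma(i)i}|$. No regularity in $x$ is needed. Let $M$ be either $He^{-\alpha}$ or $e^{\Psi^b}He^{-\beta}$. By \eqref{eq:ends}, $M^{\pm1}$ are moderate. As $M$ is obtained from $H$ by rescaling rows and columns,
\[
 \prod_i|M_{\sigma(i)i}|\ge|\det M|/r!\,.
\]
Therefore each $1/M_{\sigma(i)i}$ is moderate, and so
\begin{equation}\label{eq:pivots}
 \log|H_{\sigma(i)i}|\approx\alpha_i,\qquad \psi^b_{\sigma(i)}\approx\beta_i-\alpha_i .
\end{equation}
Write $e^\Psi H=Q\,\diag(e^{\psi_{\sigma(i)}}H_{\sigma(i)i})$, so that
\[
 Q_{ji}=e^{\psi_j-\psi_{\sigma(i)}}H_{ji}/H_{\sigma(i)i}.
\]
At either end of a fibre $Q_{ji}=M_{ji}/M_{\sigma(i)i}$, so $Q^{\pm1}$ are moderate there. But $|Q_{ji}|$ is monotone in $t$, and $\det Q$ does not depend on $t$. Hence $Q^{\pm1}$ are moderate on $S$, and
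\begin{equation}\label{eq:between}
 Y\sim\diag\big(e^{\alpha_i+\psi_{\sigma(i)}}\big)\quad\text{on }S .
\end{equation}

\smallskip\noindent
\emph{Step 3: the exponents can be made definable.}
Fix $j$ and let $q_j=\max(s_j^b,1/s_j^b)$. We claim that $\min(|c_j|,q_j)$ is bounded on $B$. Set $w_i=\beta_i-\alpha_i-F_j^b$. By \eqref{eq:pivots} there is a definable function $m$ with
\[
 \min_i|c_j\log s_j^b-w_i|\le\log m\quad\text{on }B .
\]
If the claim fails, then by (S3) both $|c_j|$ and $q_j$ tend to infinity along a definable curve $x(\tau)$, $\tau\to+\infty$. On this curve $\log s_j^b=(\gamma+o(1))\log\tau$ with $\gamma\ne0$, while each $w_i/c_j$ is bounded or grows like a positive power of $\tau$. The left hand side is thus eventually at least $\frac12|\gamma c_j|\log\tau$. The right hand side is $O(\log\tau)$, a contradiction.

After shrinking $B$, one of $c_j$ and $q_j$ is therefore bounded. In the first case $\psi_j\approx F_j$ on $S$. In the second, $s_j$ stays in a compact subset of $(0,\infty)$, so $\psi_j$ is itself definable. In both cases $\psi_j\approx\varphi_j$ on $S$, with $\varphi_j$ real and definable.

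It remains to remove the dependence of $\sigma$ on $x$. Shrink $B$ so that, for each $i$, a single index $j(i)$ minimizes the definable function $|\varphi_j^b-\beta_i+\alpha_i|$ at every point of $B$. By \eqref{eq:pivots},
\[
 \psi^b_{j(i)}\approx\beta_i-\alpha_i\approx\psi^b_{\sigma(i)} .
\]
The difference $\psi_{j(i)}-\psi_{\sigma(i)}$ is monotone in $t$ and vanishes at $t=a$, so it is $\approx0$ on all of $S$. Now \eqref{eq:between} gives \eqref{eq:growth} with $\Phi=\diag(\alpha_i+\varphi_{j(i)})$.
\end{proof}

\section{$\R$-preconstructibility of the tempered De Rham complex}\label{sec:main}

Theorem \ref{thm:growth} reduces subanalytic connections to rank one. We treat these in Subsection \ref{sub:conn}, and reduce the general statement to them in Subsection \ref{sub:general}.

\subsection{The case of subanalytic connections}\label{sub:conn}

\begin{prop}\label{prop:conn}
Let $d-A$ be a subanalytic connection on an open definable set $V\subset\R^d$. Then $C(V',A)$ is finite for some dense open definable subset $V'$ of $V$.
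\end{prop}

\begin{lem}\label{lem:rankone}
If $\varphi$ is a real definable analytic function on an open definable set $V\subset\R^d$, then $C(V,d\varphi)$ is finite.
\end{lem}

\begin{proof}
Let $y$ be the coordinate on $(-1,1)$. The pull-back
\[
 C(V,d\varphi)\longrightarrow C(V\times(-1,1),d\varphi)
\]
has a left inverse: discard the terms containing $dy$, and integrate against a test function of $y$ with integral $1$. Multiplication by $e^y$ and the change of variable $s=\varphi+y$ identify the second complex with $C(\widetilde V,ds)$, where
\[
 \widetilde V=\{(v,s)\in V\times\R;\ |s-\varphi(v)|<1\}.
\]
It is thus enough to show that $C(\widetilde V,ds)$ is finite.

Let $\mathcal N$ be $\OO_{\PP^1}[*\infty]$ with the connection $d-ds$, and let $\pi:\PP^1(\C)^{d+1}\to\PP^1(\C)$ be the last projection. By \eqref{eq:real} and \eqref{eq:pull},
\[
 C(\widetilde V,ds)\simeq T_{\PP^1}(R\pi_!\C_{\widetilde V},\mathcal N).
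\]
The complex $R\pi_!\C_{\widetilde V}$ is $\R$-constructible and its stalks vanish outside $\R$. So it is obtained by finitely many shifts and cones from sheaves $\C_I$, with $I\subset\R$ an open interval. (The sheaf of a point $a$ is the cone of $\C_{\R\setminus\{a\}}\to\C_\R$.) By \eqref{eq:real}, $T_{\PP^1}(\C_I,\mathcal N)$ is the complex
\[
 \partial_s-1:\Sd(I)\longrightarrow\Sd(I).
\]
Its kernel has dimension at most one. Its cokernel is zero, because $\partial_s-1$ is bijective on $\Sd(\R)$, as the Fourier transform shows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Cells are simply connected, so $d-A$ has a fundamental matrix $Y$ on every open cell in $V$. By Theorem \ref{thm:growth} and (S1), there are finitely many disjoint open cells, whose union $V'$ is dense in $V$, on each of which $YC=Qe^\Phi$. Here $\Phi=\diag(\varphi_i)$ is real, definable and analytic, and $Q^{\pm1}$ are bounded by a continuous definable function. The equation
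\[
 dQ=AQ-Q\,d\Phi
\]
gives bounds of the same kind for all the derivatives of $Q^{\pm1}$. It also gives $(d-A)\circ Q=Q\circ(d-d\Phi)$. On each of these cells $V_0$, multiplication by $Q$ is therefore an isomorphism
\[
 \bigoplus_iC(V_0,d\varphi_i)\simeq C(V_0,A).
\]
As $C(V',A)$ is the direct sum of the $C(V_0,A)$, Lemma \ref{lem:rankone} concludes the proof.
\end{proof}

\subsection{The general statement}\label{sub:general}

\begin{thm}
For every complex manifold $X$ and every $\M\in D^b_h(\D_X)$, the complex $\DR_X\M$ is $\R$-preconstructible.
\end{thm}

\begin{proof}
We prove that $T_X(G,\M)$ is finite by induction on the real dimension $d$ of the compact support of $G$, for all $X$ and $\M$ at once. There is nothing to prove if the support is empty.

Suppose first that $X$ is a complexification of a compact real analytic manifold $N$ of dimension $d$, and that $G=\C_V$ with $V$ open and subanalytic in $N$. By truncation we may assume that $\M$ is a single holonomic module. By the inductive hypothesis, removing from $V$ a closed subanalytic set of dimension $<d$ does not affect finiteness. Cover $N$ by finitely many coordinate balls, each relatively compact in a complexified chart on which some localization $\M[*Z]$ is free. Remove the boundaries of the balls from $V$. What remains is a finite disjoint union of open subanalytic sets, each contained in one ball, and we treat them separately. Remove also the set $Z\cap N$ of the corresponding chart, which has dimension $<d$. We are now in the situation of \eqref{eq:real}. Replacing $V$ by the set $V'$ of Proposition \ref{prop:conn}, we find that $T_X(\C_V,\M)$ is finite.

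Now let $X$ and $G$ be arbitrary. By Theorem \ref{thm:unif}, the support $\Sigma$ of $G$ is the image of a real analytic map $f:N\to X$, with $N$ compact of dimension $d$. The points where $f$ has rank $<d$ have an image $\Sigma'$ which is subanalytic of dimension $<d$. Take a finite subanalytic triangulation of $\Sigma$, compatible with $\Sigma'$, such that the cohomology sheaves of $G$ are constant on the open simplices. By the inductive hypothesis and truncation, it suffices to treat $G=\C_S$, where $S$ is an open simplex of dimension $d$.

The set $S$ is open in $\Sigma$ and misses $\Sigma'$. Hence $f^{-1}(S)\to S$ is a proper local homeomorphism, that is, a finite covering. As $S$ is simply connected, a component $V$ of $f^{-1}(S)$ is mapped homeomorphically onto $S$. This $V$ is open and subanalytic in $N$, and $Rf_!\C_V\simeq\C_S$. Extend $f$ to a holomorphic map on a complexification $X'$ of $N$. By \eqref{eq:pull},
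\[
 T_X(\C_S,\M)\simeq T_{X'}(\C_V,\mathrm Df^{-1}\M),
\]
and the right hand side is finite by the first case.
\end{proof}

\end{document}
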